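\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{microtype}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}

\newtheorem{theorem}{Theorem}[section]

\begin{document}
\title{Supersaturation in the Boolean lattice by deleting rows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Dove, Griggs, Kang
and Sereni (2013) and of Das, Gan and Sudakov (2013). It bounds from below
the number of $k$-chains in a family that has $x$ more members than the
$k-1$ middle rows of the Boolean lattice. An averaging argument of Samotij
(2017) reduces the problem to unions of full rows. We show that such a
family can be handled by deleting its rows one at a time.
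\end{abstract}

\section{Introduction}
An extremal theorem tells us how large a structure must be before some
configuration is forced to appear. A supersaturation theorem tells us how
often the configuration appears after that. The model example comes from
graph theory. By a theorem of Mantel~\cite{Man07}, a graph with $n$
vertices and $\lfloor n^2/4\rfloor+q$ edges has a triangle if $q\ge1$.
Rademacher (see~\cite{Erd55}) found that it has at least
$\lfloor n/2\rfloor$ of them, and Lov\'asz and Simonovits~\cite{LoSi83}
raised this to $q\lfloor n/2\rfloor$ for $q<n/2$. This note concerns the
corresponding statement for chains of sets.

Write $[n]=\{1,\dots,n\}$. The \emph{Boolean lattice} $\mathcal B_n$
consists of the subsets of $[n]$ under inclusion, and its \emph{rows} are
the families $\binom{[n]}{a}$ of all subsets of size $a$, for
$0\le a\le n$. Let $\Sigma(n,j)$ be the total size of the $j$ middle rows,
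that is, of the $j$ largest rows. A \emph{$k$-chain} consists of $k$
distinct sets $A_1\subset\dots\subset A_k$, and $c_k(F)$ denotes the number
of $k$-chains in a family $F$.

The role of Mantel's theorem is played here by the results of
Sperner~\cite{Spe28} for $k=2$ and of Erd\H{o}s~\cite{Erd45} for all $k$:
if $\abs F>\Sigma(n,k-1)$, then $c_k(F)>0$. Kleitman~\cite{Kl68} proved
that, among families of a given size, $c_2$ is minimized by filling the
rows from the middle outwards, and he conjectured the same for $c_k$. In
2013, Dove, Griggs, Kang and Sereni~\cite{DGKS14} and, independently, Das,
Gan and Sudakov~\cite{DGS15} obtained Theorem~\ref{thm:main} below, which
confirms the conjecture for $\abs F\le\Sigma(n,k)$.

The proof in~\cite{DGKS14} starts from a symmetric chain decomposition of
$\mathcal B_n$~\cite{BEK51}, computes how many of its permuted copies
include a given chain, and then minimizes the larger of two products of
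binomial coefficients. The proof in~\cite{DGS15} establishes a stronger,
weighted statement by induction, through a LYM-type inequality whose terms
are estimated in three ranges. Later, following work of Balogh and
Wagner~\cite{BaWa18}, Samotij~\cite{Sam19} settled the whole conjecture.
He reduced it to unions of rows by averaging and convexity, and he treated
these by a fractional relaxation and a compression argument. Li and
Wu~\cite{LiWu26} have recently given another proof of the conjecture, based
on paired compressions and symmetrization.

Our aim is to give a simpler proof of the 2013 result.
\begin{theorem}[Dove, Griggs, Kang and Sereni; Das, Gan and Sudakov]
\label{thm:main}
Let $n$, $k$ and $x$ be positive integers. Every family $F$ of
$\Sigma(n,k-1)+x$ subsets of $[n]$ satisfies
\[
c_k(F)\ge
x\cdot\prod_{i=1}^{k-1}\left(\left\lfloor\frac{n+k}{2}\right\rfloor-i+1\right).
\]
\end{theorem}
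\noindent
From now on we set
\[
m=\left\lfloor\frac{n+k}{2}\right\rfloor
\quad\text{and}\quad
D=m(m-1)\cdots(m-k+2),
\]
so that the bound reads $c_k(F)\ge xD$. For $x\le\binom nm$, it is attained
by taking all sets of sizes $m-k+1,\dots,m-1$ together with $x$ sets of
size $m$.

The obvious way to attack the theorem is to find a set that lies in at
least $D$ of the $k$-chains, delete it, and repeat. In general there need
not be such a set. Our observation is that there always is one when $F$ is
a union of rows, and that its whole row can then be deleted at once. Since
the bound is linear, this special case is all that we need. No chain
decomposition, compression or convexity is involved, and the only estimate
is $p!\,q!\le(p+q-1)!$.

\section{Proof of Theorem~\ref{thm:main}}
The reduction to unions of rows is due to
Samotij~\cite[Section~2]{Sam19}. We include its proof, so that no outside
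result is needed.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $k=1$ is trivial. If $k>n$, then $x\ge1$ forces $k=n+1$, $x=1$ and
$F=2^{[n]}$, and so $c_k(F)=n!=D$. Assume therefore that $2\le k\le n$. We
show that every family $F\subseteq2^{[n]}$ satisfies
\begin{equation}\label{eq:linear}
c_k(F)\ge D\cdot\bigl(\abs F-\Sigma(n,k-1)\bigr).
\end{equation}

\emph{It suffices to consider unions of rows.}
Choose a maximal chain $C_0\subset\dots\subset C_n$ of $\mathcal B_n$
uniformly at random, and let $F^*$ be the union of the rows
$\binom{[n]}{a}$ for which $C_a\in F$. Fix sizes $a_1<\dots<a_j$, and
suppose that $\mathcal B_n$ has $N$ chains with these sizes, of which $M$
lie in $F$. By symmetry, $C_{a_1}\subset\dots\subset C_{a_j}$ is equally
likely to be any of the $N$ chains. With probability $M/N$ it lies in $F$,
and then $F^*$ contains all $N$ chains; otherwise $F^*$ contains none of
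them. So $F^*$ contains $M$ of them on average. Summing over all choices of
sizes, for $j=1$ and for $j=k$, gives
\[
\mathbb E\abs{F^*}=\abs F
\quad\text{and}\quad
\mathbb E\,c_k(F^*)=c_k(F).
\]
Thus \eqref{eq:linear} for $F$ follows from \eqref{eq:linear} for $F^*$ by
taking expectations.

\emph{Now let $F$ be a union of rows.}
We use induction on the number of rows. We may assume that
$\abs F>\Sigma(n,k-1)$, since otherwise \eqref{eq:linear} is trivial. Then
$F$ has at least $k$ rows; let $a_1<\dots<a_k$ be the set sizes in its $k$
lowest rows. We cannot have both $a_1=0$ and $a_k=n$, for then $F$ would
have exactly $k$ rows, two of them with a single member, and
$\abs F\le\Sigma(n,k-2)+2\le\Sigma(n,k-1)$. (The last step uses $k\le n$.)

Replacing every set by its complement if necessary, we obtain $k$ rows of
$F$ whose set sizes $a_1<\dots<a_k$ satisfy $a_1+a_k\ge n$ and
$(a_1,a_k)\ne(0,n)$. Hence $a_1\ge1$. Also
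$2a_k\ge a_k+a_1+k-1\ge n+k-1$, so $a_k\ge m$. Within these $k$ rows, the
number of $k$-chains through a given set of size $a_k$ is
\[
\frac{a_k!}{a_1!\,(a_2-a_1)!\cdots(a_k-a_{k-1})!}
\ge\frac{a_k!}{(a_k-k+1)!}\ge D,
\]
where we applied $k-1$ times the inequality
$p!\,q!\le p!\,(p+1)\cdots(p+q-1)=(p+q-1)!$, valid for $p,q\ge1$. No chain
contains two sets of the same size. Deleting the row $\binom{[n]}{a_k}$
therefore lowers the left side of \eqref{eq:linear} by at least
$D\binom{n}{a_k}$, and it lowers the right side by exactly this amount. The
remaining family satisfies \eqref{eq:linear} by induction, and hence so
does $F$.
\end{proof}

\section*{Remarks}
Samotij traces his averaging argument to Noel, Scott and
Sudakov~\cite{NSS18}, and from there to Lubell~\cite{Lub66}. The fact that
chains with steps of size one are the worst case is used in
both~\cite{DGKS14} and~\cite{DGS15}. The latter paper also counts each
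chain from the end farther from the middle, and it deletes sets lying in
many chains as a preparation for its main estimate. What is added here is
that, after averaging, deletion alone finishes the proof. It does not do so
before averaging: for $n=3$ and $k=2$, the family
$\{\{1\},\{1,2\},\{3\},\{2,3\}\}$ has more than $\Sigma(3,1)$ members, yet
each lies in only one $2$-chain, while $D=2$.

The case $(a_1,a_k)=(0,n)$ needs attention in the two original proofs as
well. Das, Gan and Sudakov exclude it by a separate lemma. It should also
be excluded from the minimization in the March 2013 preprint
of~\cite{DGKS14}, since both products there equal $1$ for the chain
$\emptyset\subset[n]$.

Finally, our argument does not assume the bounds of Sperner and Erd\H{o}s,
and so it reproves them. It does not give the stability results
of~\cite{DGS15}, nor the exact minimum for $\abs F>\Sigma(n,k)$, for which
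we refer to~\cite{Sam19,LiWu26}.

\end{document}
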